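\documentclass[12pt,a4paper]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\B}{\mathbb{B}_n}
\newcommand{\T}{\mathcal{T}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\Cp}{Cap}

\begin{document}
\title[Absolutely summing Toeplitz operators]{Absolutely summing Toeplitz operators between Bergman spaces: the endpoint $A^1$ and the full range of exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For all $1\le p,q,r<\infty$ we determine the positive measures $\mu$ on the unit ball of $\mathbb C^n$ for which the Toeplitz operator $T_\mu:A^p\to A^q$ is $r$-summing, and we compute the $r$-summing norm up to constants. Hu and Wang treated $p=q>1$ and asked what happens on $A^1$. There the answer consists of two conditions: the Berezin transform is square integrable for the invariant measure, and a second, complex-valued transform of $\mu$ is square integrable for an explicit capacity. No condition that is monotone in $\mu$ can replace them. For $p,q>1$ we also obtain the characterization on smoothly bounded strongly pseudoconvex domains.
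\end{abstract}

\maketitle

\section{Introduction and Main Results}

Let $\B$ be the open unit ball of $\mathbb C^n$, with Hermitian product $\langle z,w\rangle$ and normalized volume $v$, and put $\rho(z)=1-|z|^2$. We fix $\alpha>-1$, set $N=n+1+\alpha$, and let $v_\alpha$ be the probability measure proportional to $\rho^\alpha\,dv$. For $1\le p<\infty$, the Bergman space $A^p$ consists of the holomorphic functions in $L^p=L^p(v_\alpha)$. The reproducing kernel of $A^2$ and its normalization are
$$
K_w(z)=K(z,w)=(1-\langle z,w\rangle)^{-N},\qquad k_w=\rho(w)^{N/2}K_w .
$$
We write $p'$ for the conjugate exponent, $\beta$ for the Bergman distance, $B(z,R)$ for its balls, and $d\lambda=\rho^{-n-1}dv$ for the invariant measure.

Let $\mu$ be a finite positive Borel measure on $\B$. The Toeplitz operator
$$
T_\mu f(z)=\int_{\B}f(w)K(z,w)\,d\mu(w)
$$
is defined on $H^\infty$, which is dense in every $A^p$. (Finiteness of $\mu$ is needed for $T_\mu1$ to make sense.) We use two transforms of $\mu$:
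$$
\wt\mu(z)=\int_{\B}|k_z(w)|^2\,d\mu(w),\qquad
\check\mu(z)=\int_{\B}k_z(w)^2\,d\mu(w).
$$
The first is the Berezin transform. The second is complex-valued, and $|\check\mu|\le\wt\mu$.

\begin{definition}
Let $1\le r<\infty$. For an operator $T:X\to Y$ between Banach spaces, $\pi_r(T)$ is the least $C\in[0,\infty]$ such that
$$
\Big(\sum_k\|Tx_k\|^r\Big)^{1/r}\le C\sup_{\|y\|_{X^*}\le1}\Big(\sum_k|\langle x_k,y\rangle|^r\Big)^{1/r}
$$
for all finite families in $X$. If $\pi_r(T)<\infty$, then $T$ is called $r$-summing.
\end{definition}

We set $\pi_r(T_\mu:A^p\to A^q)=\infty$ when $T_\mu$ has no bounded extension from $A^p$ to $A^q$.

Summing operators go back to Grothendieck and Pietsch; see \cite{DJT}. Lef\`evre and Rodr\'iguez-Piazza \cite{LR} characterized the summing Carleson embeddings of Hardy spaces, and He, Jreis, Lef\`evre and Lou \cite{HJLL} did so for Bergman spaces of the disc. Fan, He, Wang and Zeng \cite{FHWZ} then completed Garling's classification \cite{Ga} of summing diagonal operators. They applied it to all Carleson embeddings of $A^p$, and to Hankel operators from $A^p$ to $L^q$ with $q>1$.

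For positive Toeplitz operators, the Schatten class problem was solved by Luecking \cite{Lu}. Hu and Wang \cite{HW} proved that, for $1<p<\infty$, $T_\mu$ is $r$-summing on $A^p$ exactly when $\wt\mu\in L^\kappa(d\lambda)$, where $\kappa=2$ for $p\le2$ and $\kappa=\min\{p,\max\{p',r\}\}$ for $p\ge2$. In their last section they ask for a characterization on $A^1$, for which they offer no conjecture, and for an extension to strongly pseudoconvex domains.

Our purpose is to answer both questions and to treat all pairs $A^p$, $A^q$ on the ball. The answer on $A^1$ is expressed through a Bergman tree in the sense of \cite{ARS}, which we now fix.

Put $\tau(z,w)=|1-\langle z,w\rangle|^{1/2}$. For $l\ge1$ choose a maximal $2^{-l/2}$-separated subset $Z_l$ of the unit sphere with respect to $\tau$. The tree $\T$ has a root $o$ of level $0$, with centre $a_o=0$ and cell $D_o=\{|z|<1/2\}$. It has one vertex $j$ of level $l$ for each $\zeta\in Z_l$. Its centre is $a_j=(1-2^{-l})\zeta$. Its cell $D_j$ consists of the $z$ with $1-2^{-l}\le|z|<1-2^{-l-1}$ for which $\zeta$ is the point of $Z_l$ nearest to $z/|z|$. The parent of $j$ corresponds to the point of $Z_{l-1}$ nearest to $\zeta$, and is $o$ if $l=1$. Ties are broken by a fixed ordering. We write $\rho_j=\rho(a_j)$, and $i\le j$ if $i$ lies on the path from $o$ to $j$.

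For $E\subset\T$ let $\T_E=\{i: i\le j\text{ for some }j\in E\}$. If $E$ is finite and nonempty, define numbers $c_i$ on $\T_E$, starting from the leaves, by
\begin{equation}\label{rec}
c_i=1+\Big(\sum_{k\in\T_E,\ k\text{ a child of }i}c_k^2\Big)^{1/2},
\qquad\text{and put}\qquad \Cp(E)=c_o^2 .
\end{equation}
The empty set has capacity $0$ and infinite sets have capacity $\infty$. For example, one vertex of level $l$ has capacity $(l+1)^2$. The capacity of a subset of $\B$ is that of the set of vertices whose cells meet it.

\begin{theorem}\label{A1}
For every $1\le r<\infty$,
$$
\pi_r(T_\mu:A^1\to A^1)\simeq\|\wt\mu\|_{L^2(d\lambda)}+\Big(\int_0^\infty\Cp\big(\{|\check\mu|>t\}\big)\,t\,dt\Big)^{1/2}.
$$
In particular, $T_\mu$ is $r$-summing on $A^1$ if and only if both terms are finite.
\end{theorem}

Neither term can be dropped. Moreover, there are measures $0\le\nu\le\mu$ such that $T_\mu$ is summing on $A^1$ and $T_\nu$ is not. So no condition on the size of $\wt\mu$, or of local averages of $\mu$, can describe this class; see Section \ref{rem}.

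For general exponents define $\kappa=\kappa(p,q,r)\in[1,\infty]$ by
$$
\frac1\kappa=\begin{cases}
\frac1{p'}+\frac1q-\frac12,& p\le2,\ q\le2;\\[2pt]
1/\min\{q,\max\{p',r\}\},& p\ge2;\\[2pt]
1/\max\{p',r\},& p\le2\le q,\ r\le\max\{p',q\};\\[2pt]
\frac1r+\big(\frac1{p'}-\frac1r\big)\big(\frac1q-\frac1r\big)\big/\big(\frac12-\frac1r\big),& p<2<q,\ r>\max\{p',q\}.
\end{cases}
$$
There is one exception. If $r<q=p'<2$, then $L^\kappa$ and $\ell^\kappa$ denote the Orlicz spaces of a Young function equivalent to $t^q\log(e+1/t)$.

For a nonnegative sequence $b$ on $\T$ and $p>1$, put
$$
M_i=\sum_{j\ge i}b_j^{p'},\qquad W_j=\sum_{i\le j}M_i^{-1/2}.
$$
With $\kappa=\kappa(p,1,r)$, which does not depend on $r$, define
$$
\En_p(b)=\begin{cases}
\big(\int_0^\infty\Cp(\{j:b_j>t\})\,t\,dt\big)^{1/2},&p=1;\\[3pt]
\big(\sum_{j:\,b_j>0}b_j^{p'}W_j^{\kappa}\big)^{1/\kappa},&1<p\le2;\\[3pt]
\sum_iM_i^{1/p'},&2\le p<\infty.
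\end{cases}
$$
If $p>1$ and $M_o=\infty$, we set $\En_p(b)=\infty$. The two formulas for $p=2$ agree.

\begin{theorem}\label{main}
Let $1\le p,q,r<\infty$, $\kappa=\kappa(p,q,r)$ and $\sigma=N(\frac1q-\frac1p)$.

{\rm(i)} If $q>1$, then
$$
\pi_r(T_\mu:A^p\to A^q)\simeq\|\rho^\sigma\wt\mu\|_{L^\kappa(d\lambda)}.
$$

{\rm(ii)} If $q=1$ and $b_j=\rho_j^{\sigma}\sup_{D_j}|\check\mu|$, then
$$
\pi_r(T_\mu:A^p\to A^1)\simeq\|\rho^\sigma\wt\mu\|_{L^\kappa(d\lambda)}+\En_p(b).
$$
\end{theorem}

The case $p=q>1$ is the theorem of Hu and Wang, and $p=q=1$ is Theorem \ref{A1}. Part (i) is a reduction to diagonal operators in the spirit of \cite{LR,FHWZ}. Our version uses no fractional derivatives when $p,q>1$, and so it carries over to strongly pseudoconvex domains (Theorem \ref{spc}).

The main new result is (ii), where such a reduction fails because $\|K_w\|_{A^1}$ is unbounded. We split $T_\mu$ into a part controlled by a diagonal operator and a paraproduct with symbol $\check\mu$. Splittings of this kind are familiar from the boundedness problem on $A^1$ and on the Bloch space; see \cite{WZZ}, and \cite{DGHY} for recent work. The summing norm of the paraproduct is then computed from a Hardy inequality on $\T$. Here we adapt Maurey's change of density \cite{Mau}, Maz'ya's capacitary inequality \cite{Maz}, Wolff potentials as in \cite{COV}, and potential theory on trees \cite{ARSW}. The Hardy inequality needed for $p=1$ is a tree analogue of one studied on the half-line by Sinnamon and Stepanov \cite{SS}.

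Section 2 contains preliminaries. Sections 3 and 4 prove parts (i) and (ii) of Theorem \ref{main}. Section 5 gives examples and the extension to other domains.

The constants implicit in $\lesssim$ and $\simeq$ depend only on $n,\alpha,p,q,r$, and in Theorem \ref{spc} on the domain.

\section{Preliminaries}

The function $\tau$ satisfies the triangle inequality on the closed ball \cite[Proposition 5.1.2]{Ru}. Summing a geometric series along a branch gives $\tau(w,a_i)^2\lesssim\rho_i$ whenever $w\in D_j$ and $j\ge i$. The cells partition $\B$, and for some fixed $R_0$,
$$
D_j\subset B(a_j,R_0),\qquad v_\alpha(D_j)\simeq\rho_j^N,\qquad\lambda(D_j)\simeq1 .
$$
By comparing volumes, each vertex has a bounded number of children, and for each fixed $R$ the balls $B(a_j,R)$ have bounded overlap. The sub-mean value inequality therefore gives
\begin{equation}\label{samp}
\sum_j\rho_j^N\sup_{B(a_j,R)}|f|^p\le C_R\|f\|_{A^p}^p .
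\end{equation}
The triangle inequality also yields
\begin{align}
|K(z,w)|&\simeq|K(z,a_j)| &&(z\in\B,\ w\in D_j),\label{cell}\\
|K(z,w)|&\simeq\rho_i^{-N} &&(z\in D_i,\ w\in D_j,\ j\ge i).\label{tent}
\end{align}
Put $B_i=\{z\in\B:|1-\langle z,a_i\rangle|\le C_0\rho_i\}$ with $C_0$ a large constant. Then $B_o=\B$, and $v_\alpha(B_i)\lesssim\rho_i^N$ because $\|k_{a_i}\|_{A^2}=1$. Given $z$ and $j$, we can choose $i\le j$ with $\rho_i\simeq|1-\langle z,a_j\rangle|$. Hence
\begin{equation}\label{anc}
\text{for all $z$ and $j$ there is $i\le j$ with } z\in B_i \text{ and } |K(z,a_j)|\lesssim\rho_i^{-N}.
\end{equation}

The first lemma is the Forelli--Rudin estimate \cite[Theorems 1.12 and 2.10]{Zh}, applied to functions that are constant on cells.

\begin{lemma}\label{FR}
Let $1\le s\le\infty$, $A>n/s$ and $B>n/s'$. Then the matrix with entries $\rho_i^A\rho_j^B|1-\langle a_i,a_j\rangle|^{-A-B}$ is bounded on $\ell^s$.
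\end{lemma}

\begin{lemma}\label{loc}
Let $1\le p<\infty$. There are a summable family $\epsilon_m>0$, uniformly bounded operators $\Lambda_m:A^p\to\ell^p$, and Borel functions $\psi_m$ with $|\psi_m|\le1$, such that
$$
f(w)=\sum_m\epsilon_m\,\rho_j^{-N/p}(\Lambda_mf)_j\,\psi_m(w)\qquad(f\in A^p,\ w\in D_j).
$$
Moreover $\rho_j^{-N/p}|(\Lambda_mf)_j|\le\|f\|_\infty$.
\end{lemma}

\begin{proof}
Let $\varphi_j$ be the involutive automorphism exchanging $a_j$ and $0$. Choose $t<t_1<1$ with $\varphi_j(D_j)\subset t\B$ for all $j$. Write $f\circ\varphi_j^{-1}(u)=\sum_m\gamma_{j,m}u^m$, where $m$ runs over multi-indices. Put $s_m=\sup_{|u|\le t}|u^m|$ and $\epsilon_m=(t/t_1)^{|m|}$. Cauchy's estimate on tori gives
$$
|\gamma_{j,m}|s_m\le\epsilon_m\sup_{|u|\le t_1}|f\circ\varphi_j^{-1}(u)|.
$$
Take $(\Lambda_mf)_j=\rho_j^{N/p}\gamma_{j,m}s_m/\epsilon_m$ and $\psi_m=\varphi_j^m/s_m$ on $D_j$, and apply \eqref{samp}.
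\end{proof}

We write $e_j$ for the unit vectors of $\ell^p$.

\begin{lemma}\label{syn}
Let $1<q<\infty$, and let $\nu_j$ be complex measures on $D_j$ of total variation at most $1$. Then $Se_j=\rho_j^{N/q'}\int K_w\,d\nu_j(w)$ defines an operator $S:\ell^q\to A^q$ with $\|S\|\lesssim1$.
\end{lemma}

\begin{proof}
The Bergman projection $P$ is bounded on $L^{q'}$. For finitely supported $x$ and $h\in L^{q'}$, \eqref{samp} gives
$$
|\langle Sx,h\rangle|\le\sum_j|x_j|\rho_j^{N/q'}\sup_{D_j}|Ph|\lesssim\|x\|_q\|h\|_{L^{q'}}.\qedhere
$$
\end{proof}

We use the following facts from \cite{DJT}. The norm $\pi_r$ is complete, decreases with $r$, satisfies $\pi_r(UTV)\le\|U\|\pi_r(T)\|V\|$, and is unchanged if the target is enlarged isometrically. Every operator $T$ from $\ell^1$ to a Hilbert space has $\pi_1(T)\lesssim\|T\|$ (Grothendieck's theorem). If $T:X\to L^1$ and $|Tx|\le\|x\|h$ for all $x$, then $\pi_1(T)\le\|h\|_{L^1}$. Finally, for a random vector $\xi$ in $X$ taking finitely many values, the definition gives
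\begin{equation}\label{rand}
(\E\|T\xi\|^r)^{1/r}\le\pi_r(T)\sup_{\|y\|_{X^*}\le1}(\E|\langle\xi,y\rangle|^r)^{1/r}.
\end{equation}
Below, $\varepsilon_j$ are independent random signs, and $\Delta_d$ is the diagonal operator $e_j\mapsto d_je_j$.

\begin{theorem}[{\cite[Theorem 9]{Ga}, \cite{FHWZ}}]\label{diag}
For $1\le p,q,r<\infty$ we have $\pi_r(\Delta_d:\ell^p\to\ell^q)\simeq\|d\|_{\ell^\kappa}$.
\end{theorem}

The range $p<2<q$, $r>\max\{p',q\}$ is due to \cite{FHWZ}, and the rest is in \cite{Ga}. We need that range only for the corresponding case of Theorems \ref{main}(i) and \ref{spc}.

\section{Proof of Theorem \ref{main}{\rm(i)}}

Put
$$
d_j=\rho_j^{\sigma-N}\mu(D_j),\qquad
\mu^\sharp(z)=\int_{\B}|k_z(w)|^2\big(1+\beta(z,w)\big)\,d\mu(w).
$$
Since $d_j\lesssim\rho^\sigma\wt\mu$ on $D_j$ and $\lambda(D_j)\simeq1$, we have
\begin{equation}\label{sandwich}
\|d\|_{\ell^\kappa}\lesssim\|\rho^\sigma\wt\mu\|_{L^\kappa(d\lambda)}\lesssim\Big\|\Big(\rho_j^\sigma\sup_{D_j}\wt\mu\Big)_j\Big\|_{\ell^\kappa}.
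\end{equation}
The next lemma and proposition include $q=1$, for use in Section 4.

\begin{lemma}\label{sharp}
If $p=1$ or $q=1$, then $\|(\rho_j^\sigma\sup_{D_j}\mu^\sharp)_j\|_{\ell^\kappa}\lesssim\|d\|_{\ell^\kappa}$.
\end{lemma}

\begin{proof}
For fixed $\epsilon>0$ we have $1+\beta(z,w)\lesssim\big(|1-\langle z,w\rangle|^2/(\rho(z)\rho(w))\big)^\epsilon$. Hence
$$
\rho_i^\sigma\sup_{D_i}\mu^\sharp\lesssim\sum_j\frac{\rho_i^{N+\sigma-\epsilon}\rho_j^{N-\sigma-\epsilon}}{|1-\langle a_i,a_j\rangle|^{2N-2\epsilon}}\,d_j .
$$
If $p=1$, then $1/\kappa=\max\{1/q-1/2,0\}$. If $q=1$, then $1/\kappa'=\max\{1/p-1/2,0\}$. In both cases, since $N>n$,
$$
N+\sigma=N\Big(\frac1q+\frac1{p'}\Big)>\frac n\kappa,\qquad
N-\sigma=N\Big(\frac1p+\frac1{q'}\Big)>\frac n{\kappa'} .
$$
So Lemma \ref{FR} applies for small $\epsilon$.
\end{proof}

For any choice of points $z_j\in D_j$, the formula
\begin{equation}\label{U}
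Ue_j=\rho_j^{N/p'}k_{z_j}^2
\end{equation}
defines an operator $U:\ell^p\to A^p$ with $\|U\|\lesssim1$. This follows from \eqref{cell} and Lemma \ref{FR} with $s=p$, $A=N/p$ and $B=N+N/p'$.

\begin{proposition}\label{nec}
For $1\le p,q,r<\infty$ we have $\|\rho^\sigma\wt\mu\|_{L^\kappa(d\lambda)}\lesssim\pi_r(T_\mu:A^p\to A^q)$.
\end{proposition}

\begin{proof}
Assume that $T_\mu$ is $r$-summing. For an operator $Q:\ell^p\to\ell^q$, each finite section of its diagonal is the average of the corresponding sections of $\Delta_\varepsilon Q\Delta_\varepsilon$. By Theorem \ref{diag},
\begin{equation}\label{extract}
\big\|\big((Qe_j)_j\big)_j\big\|_{\ell^\kappa}\lesssim\pi_r(Q).
\end{equation}

First let $p,q>1$, and choose any $z_j\in D_j$. The operators $Se_j=\rho_j^{N/p'}K_{z_j}$ from $\ell^p$ to $A^p$, and $VF=(\rho_j^{N/q}F(z_j))_j$ from $A^q$ to $\ell^q$, are bounded by Lemma \ref{syn} and \eqref{samp}. The diagonal entries of $VT_\mu S$ are
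$$
\rho_j^{N+\sigma}\int|K_{z_j}|^2d\mu\simeq\rho_j^\sigma\wt\mu(z_j).
$$
Choose $z_j$ with $\wt\mu(z_j)\ge\frac12\sup_{D_j}\wt\mu$, and use \eqref{extract} and \eqref{sandwich}.

Now let $p=1$ or $q=1$. Take $U$ from \eqref{U} with $z_j=a_j$, and put $VF=(\rho_j^{N/q}\langle F,k_{a_j}^2\rangle)_j$. The holomorphic function $z\mapsto\langle F,K_z^2\rangle$ is the fractional derivative $R^{\alpha,N}F$, and $\|\rho^NR^{\alpha,N}F\|_{L^q}\simeq\|F\|_{A^q}$ by \cite[Theorem 2.19]{Zh}. The sub-mean value inequality then shows that $V:A^q\to\ell^q$ is bounded.

For $f,g\in H^\infty$ we have $\langle T_\mu f,g\rangle=\int f\bar g\,d\mu$; to see this, dilate $T_\mu f$, apply Fubini's theorem, and pass to the limit. So the diagonal entries of $VT_\mu U$ are
$$
\rho_j^{N+\sigma}\int|k_{a_j}|^4d\mu\gtrsim d_j .
$$
Now \eqref{extract}, Lemma \ref{sharp} and \eqref{sandwich} finish the proof.
\end{proof}

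\begin{proof}[Proof of Theorem \ref{main}{\rm(i)}]
By Proposition \ref{nec} and \eqref{sandwich}, it remains to prove $\pi_r(T_\mu)\lesssim\|d\|_{\ell^\kappa}$. Define
$$
S_me_j=\frac{\rho_j^{N/q'}}{\mu(D_j)}\int_{D_j}\psi_m(w)K_w\,d\mu(w),
$$
with $S_me_j=0$ if $\mu(D_j)=0$. By Lemma \ref{syn}, the $S_m:\ell^q\to A^q$ are uniformly bounded. For $f\in H^\infty$, Lemma \ref{loc} gives
$$
T_\mu f=\sum_m\epsilon_mS_m\Delta_d\Lambda_mf,
$$
where all sums and integrals converge absolutely at each point of $\B$. By Theorem \ref{diag}, the series of operators converges in the norm $\pi_r$, and its sum has norm $\lesssim\|d\|_{\ell^\kappa}$.
\end{proof}

\section{Proof of Theorem \ref{main}{\rm(ii)}}

In this section $q=1$. Thus $\sigma=N/p'$, and $1/\kappa=1/p'+1/2$ for $p\le2$, while $\kappa=1$ for $p\ge2$. In the first two subsections $b$ is any nonzero nonnegative sequence on $\T$, and $\T_b=\T_{\operatorname{supp}b}$.

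\subsection{A Hardy inequality on the tree}

\begin{lemma}\label{cap}
For finite nonempty $E\subset\T$,
$$
\Cp(E)=\min\Big\{\sum_{i\in\T_E}\frac1{w_i}:\ w_i>0,\ \sum_{i\le j}w_i\le1\text{ for all }j\in E\Big\}.
$$
\end{lemma}

\begin{proof}
We show by induction that the same problem for the subtree rooted at $i\in\T_E$ has minimum $c_i^2$. This is clear at a leaf. At any other vertex, choosing $w_i=w\in(0,1)$ leaves the bound $1-w$ for the subtree of each child. By homogeneity the minimum is
$$
\min_{0<w<1}\Big(\frac1w+\frac{\sum_kc_k^2}{1-w}\Big)=\Big(1+\Big(\sum_kc_k^2\Big)^{1/2}\Big)^2=c_i^2.\qedhere
$$
\end{proof}

In particular $\Cp$ is monotone and $\Cp(E)\ge\#E$.

For $1\le p\le2$, let $1/s=1/p-1/2$ and
$$
H(b)=\sup\Big\{\sum_i\Big(\sum_{j\ge i}b_j^2x_j^2\Big)^{1/2}:\ x\ge0\text{ finitely supported},\ \|x\|_s\le1\Big\}.
$$

\begin{lemma}\label{hardy}
Let $1\le p\le2$.

{\rm(a)} If $\En_p(b)<\infty$, there are $w_i>0$, $i\in\T_b$, such that, with $V_j=\sum_{i\le j}w_i$,
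$$
\Big(\sum_{i\in\T_b}\frac1{w_i}\Big)^{1/2}\big\|(b_jV_j^{1/2})_{j\in\T_b}\big\|_{p'}\lesssim\En_p(b).
$$

{\rm(b)} $\En_p(b)\lesssim H(b)$.
\end{lemma}

\begin{proof}
\textbf{Case 1: $1<p\le2$.} Here $1\le\kappa<2$. For (a), take $w_i=M_i^{-1/2}W_i^{1-\kappa}$. The numbers $M_i^{-1/2}$ are the increments of $W$ along a branch, so
$$
V_j\le\int_0^{W_j}t^{1-\kappa}dt\lesssim W_j^{2-\kappa}.
$$
Since $(2-\kappa)p'/2=\kappa$, it follows that $\|bV^{1/2}\|_{p'}^{p'}\lesssim\En_p(b)^\kappa$. Also
$$
\sum_i\frac1{w_i}=\sum_iM_i^{1/2}W_i^{\kappa-1}=\sum_jb_j^{p'}\sum_{i\le j}M_i^{-1/2}W_i^{\kappa-1}\le\sum_jb_j^{p'}W_j^\kappa=\En_p(b)^\kappa .
$$
This gives (a), because $1/2+1/p'=1/\kappa$.

For (b), the term $i=o$ shows that $M_o^{1/p'}\le H(b)$, so we may assume $M_o<\infty$. For a finite set $J\subset\operatorname{supp}b$, put
$$
\Sigma=\sum_{j\in J}b_j^{p'}W_j^\kappa,\qquad x_j=b_j^{p'/2-1}W_j^{\kappa-1}\chi_J(j).
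$$
Then $\|x\|_s=\Sigma^{1/s}$. By the Cauchy--Schwarz inequality,
$$
\Sigma=\sum_{i\in\T_J}M_i^{-1/2}\sum_{j\ge i,\,j\in J}b_j^{p'}W_j^{\kappa-1}\le\sum_i\Big(\sum_{j\ge i}b_j^2x_j^2\Big)^{1/2}\le H(b)\,\Sigma^{1/s}.
$$
Since $1-1/s=1/\kappa$, we obtain (b) by letting $J$ increase.

\textbf{Case 2: $p=1$.} For (a), note that $b$ is bounded, the sets $E_k=\{b>2^{-k}\}$, $k\in\mathbb Z$, are finite, and $\sum_k4^{-k}\Cp(E_k)\lesssim\En_1(b)^2$. For nonempty $E_k$ let $w^k$ be a minimizer in Lemma \ref{cap}, and define
$$
\frac1{w_i}=\sum_{k:\ i\in\T_{E_k}}\frac{4^{-k}}{w_i^k}.
$$
Then $\sum_i1/w_i\lesssim\En_1(b)^2$. If $j\in E_k\setminus E_{k-1}$, then $b_j\le2^{1-k}$ and $V_j\le4^k\sum_{i\le j}w_i^k\le4^k$. Hence $b_j^2V_j\le4$, which proves (a).

For (b), monotone convergence lets us assume that $b$ has finite support. Then $H=H(b)$ is the maximum of $\sum_iL_i^{1/2}$, where $L_i=\sum_{j\ge i}b_j^2\nu_j$, over probability vectors $\nu$ on $\operatorname{supp}b$. Fix a maximizer $\nu$, and replace it by $(1-\epsilon)\nu+\epsilon e_j$ with $j\in\operatorname{supp}b$. If $L_i=0$ for some $i\le j$, this gains a multiple of $\epsilon^{1/2}$ and loses only $O(\epsilon)$, which is impossible. So $L_i>0$ on $\T_b$, and differentiation at $\epsilon=0$ gives
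$$
b_j^2\sum_{i\le j}L_i^{-1/2}\le H .
$$
Thus $w_i=H^{-1}L_i^{-1/2}$ and $V_j=\sum_{i\le j}w_i$ satisfy $\sum_i1/w_i=H^2$ and $b_j^2V_j\le1$.

Fix $t>0$ and put $w_i^t=\frac t2w_iV_i^{-1/2}$. If $b_j>t$, then $V_j\le t^{-2}$, and therefore
$$
\sum_{i\le j}w_i^t\le\frac t2\int_0^{V_j}u^{-1/2}du=tV_j^{1/2}\le1 .
$$
By Lemma \ref{cap},
$$
t\,\Cp(\{b>t\})\le2\sum_{i:\ V_i\le t^{-2}}\frac{V_i^{1/2}}{w_i}.
$$
Integration in $t$ gives $\En_1(b)^2\le2\sum_i1/w_i=2H^2$.
\end{proof}

\subsection{The summing norm of a paraproduct}

\begin{proposition}\label{up}
Let $1\le p<\infty$ and $\En_p(b)<\infty$. Suppose that $G_j\in A^1$ and $|G_j|\le b_j|K_{a_j}|$ on $\B$. Then $Ge_j=G_j$ defines an operator $G:\ell^p\to A^1$ with $\pi_1(G)\lesssim\En_p(b)$.
\end{proposition}

\begin{proof}
Let $p\ge2$. By \eqref{anc}, $|K_{a_j}|\lesssim\sum_{i\le j}\rho_i^{-N}\chi_{B_i}$. H\"older's inequality gives
$$
|Gx|\lesssim\sum_i\rho_i^{-N}\chi_{B_i}\sum_{j\ge i}b_j|x_j|\le\|x\|_p\sum_iM_i^{1/p'}\rho_i^{-N}\chi_{B_i}.
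$$
The last sum has $L^1$ norm $\lesssim\En_p(b)$, as required.

Let $p\le2$. Take $w$ from Lemma \ref{hardy}(a), and put
$$
h=\sum_{i\in\T_b}w_i^{-1}\rho_i^{-N}\chi_{B_i},\qquad \mathcal H=L^2(h^{-1}dv_\alpha).
$$
Then $h>0$ and $\|h\|_{L^1}\lesssim\sum_i1/w_i$. For $j\in\T_b$, \eqref{anc} gives
$$
|K_{a_j}|^2/h\lesssim\sum_{i\le j}w_i\rho_i^{-N}\chi_{B_i}.
$$
Hence $g_j=\|G_j\|_{\mathcal H}\lesssim b_jV_j^{1/2}$. As a map into $L^1$, $G$ factors as
$$
\ell^p\xrightarrow{\ \Delta_g\ }\ell^1\xrightarrow{\ e_j\mapsto G_j/g_j\ }\mathcal H\hookrightarrow L^1,
$$
with $0/0=0$. The three norms are at most $\|g\|_{p'}$, $1$ and $\|h\|_{L^1}^{1/2}$. Grothendieck's theorem, applied to the middle map, and Lemma \ref{hardy}(a) complete the proof.
\end{proof}

\begin{proposition}\label{low}
Let $1\le p,r<\infty$ and $z_j\in D_j$. If $G:\ell^p\to A^1$ is bounded and $Ge_j=b_jK_{z_j}$, then $\En_p(b)\lesssim\pi_r(G)$.
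\end{proposition}

\begin{proof}
\textbf{Case 1: $p\le2$.} Let $x\ge0$ be finitely supported with $\|x\|_s\le1$, and put $\xi=\sum_j\varepsilon_jx_je_j$. By the inequalities of Khinchine and H\"older,
$$
(\E|\langle\xi,y\rangle|^r)^{1/r}\lesssim\|xy\|_2\le\|y\|_{p'}.
$$
So \eqref{rand}, Khinchine's inequality and \eqref{tent} give
$$
\pi_r(G)\gtrsim\E\|G\xi\|_{A^1}\gtrsim\sum_i\int_{D_i}\Big(\sum_{j\ge i}b_j^2x_j^2|K_{z_j}|^2\Big)^{1/2}dv_\alpha\gtrsim\sum_i\Big(\sum_{j\ge i}b_j^2x_j^2\Big)^{1/2}.
$$
Now apply Lemma \ref{hardy}(b).

\textbf{Case 2: $p>2$.} By restricting $G$ to finitely many coordinates, we may assume that $b$ has finite support. Let $\eta\in(0,1)$ be a small constant, chosen below. We define a set $\mathcal F$ of stopping vertices. It contains $o$, and the successors of $F\in\mathcal F$ are the minimal vertices $i>F$ with $0<M_i<(1-\eta)M_F$. If $i\in\T_b$ and $F(i)$ is the last stopping vertex on the path from $o$ to $i$, then
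\begin{equation}\label{stop}
(1-\eta)M_{F(i)}\le M_i\le M_{F(i)} .
\end{equation}
Put $\gamma=2/p'>1$. The successors $F'$ of $F$ have disjoint subtrees, so $\sum M_{F'}^\gamma\le(1-\eta)^{\gamma-1}M_F^\gamma$. Iterating,
\begin{equation}\label{pack}
\sum_{F'\in\mathcal F,\ F'\ge F}M_{F'}^\gamma\lesssim M_F^\gamma .
\end{equation}
We test \eqref{rand} on
$$
\xi=\sum_{F\in\mathcal F}\varepsilon_Fx^F,\qquad x^F=M_F^{-1/p}\sum_{j\ge F}b_j^{p'-1}e_j .
$$

\emph{The right side of \eqref{rand}.} Let $\|y\|_{p'}\le1$. Give $\operatorname{supp}b$ the measure $\omega(\{j\})=b_j^{p'}$, and put $g_j=|y_j|/b_j$, so that $\|g\|_{L^{p'}(\omega)}\le1$. Let $[g]_i$ be the $\omega$-average of $g$ over $\{j\ge i\}$, and let $g^*_j=\max_{i\le j}[g]_i$. Then $|\langle x^F,y\rangle|\le M_F^{1/p'}[g]_F$. Applying \eqref{pack} to the minimal $F\in\mathcal F$ with $[g]_F>t$, we get
$$
\sum_{F:\ [g]_F>t}M_F^\gamma\lesssim\omega(\{g^*>t\})^\gamma .
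$$
Therefore, by Doob's maximal inequality,
$$
\sum_F|\langle x^F,y\rangle|^2\lesssim\sum_{k\in\mathbb Z}4^k\omega(\{g^*>2^k\})^\gamma\le\Big(\sum_{k\in\mathbb Z}2^{kp'}\omega(\{g^*>2^k\})\Big)^\gamma\lesssim1 .
$$
Khinchine's inequality and \eqref{rand} now give $\E\|G\xi\|_{A^1}\lesssim\pi_r(G)$.

\emph{The left side of \eqref{rand}.} For $z,a,w\in\B$, write $\langle z,a-w\rangle=\langle z-a,a-w\rangle+\langle a,a-w\rangle$. Since $|z-a|\le\sqrt2\,\tau(z,a)$ and $\rho(a)\le2\tau(a,w)^2$, we obtain
$$
|\langle z,a-w\rangle|\le2\tau(z,a)\tau(a,w)+3\tau(a,w)^2 .
$$
Suppose that $i$ has level at least $L$, and let $i^*$ be its ancestor $L$ levels nearer the root. For $z\in D_{i^*}$ and $j\ge i$ we have $\tau(z,a_i)^2\simeq\rho_{i^*}$ and $\tau(a_i,z_j)^2\lesssim2^{-L}\rho_{i^*}$. So we can fix $L$, depending only on $n$ and $\alpha$, such that
$$
|K(z,z_j)/K(z,a_i)-1|\le1/2\qquad(z\in D_{i^*},\ j\ge i).
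$$
Let $i\in\T_b$ have level at least $L$, and let $F=F(i)$. For $z\in D_{i^*}$, \eqref{tent} and \eqref{stop} give
\begin{align*}
M_F^{1/p}|Gx^F(z)|=\Big|\sum_{j\ge F}b_j^{p'}K(z,z_j)\Big|
&\ge\tfrac12|K(z,a_i)|M_i-(1-|z|)^{-N}(M_F-M_i)\\
&\ge\big(c(1-\eta)-C\eta\big)\rho_{i^*}^{-N}M_F,
\end{align*}
where $c,C>0$ do not depend on $\eta$. We fix $\eta$ so that the bracket is positive. Since $\E|G\xi(z)|\ge|Gx^F(z)|$, it follows that
$$
M_i^{1/p'}\lesssim\int_{D_{i^*}}\E|G\xi|\,dv_\alpha .
$$
Each vertex equals $i^*$ for a bounded number of $i$. So the vertices of level at least $L$ contribute $\lesssim\pi_r(G)$ to $\En_p(b)$. The remaining vertices are bounded in number, and each contributes at most $M_o^{1/p'}$. Finally $M_o^{1/p'}\le\|G\|$, because $Gx(0)=\sum_jb_jx_j$.
\end{proof}

\subsection{Splitting the Toeplitz operator}

\begin{proof}[Proof of Theorem \ref{main}{\rm(ii)}]
Now $b_j=\rho_j^\sigma\sup_{D_j}|\check\mu|$. By Proposition \ref{nec} we may assume that $\Gamma=\|\rho^\sigma\wt\mu\|_{L^\kappa(d\lambda)}$ is finite. Put $u_j=\rho_j^\sigma\sup_{D_j}\mu^\sharp$. Then $\|u\|_{\ell^\kappa}\lesssim\Gamma$ by Lemma \ref{sharp} and \eqref{sandwich}.

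For $a\in\B$ we have
\begin{equation}\label{split}
T_\mu k_a^2=\check\mu(a)K_a+Y_a,\qquad Y_a=\int_{\B}k_a(w)^2(K_w-K_a)\,d\mu(w).
\end{equation}
The dual of $A^1$ is the Bloch space, and Bloch functions are Lipschitz for $\beta$ \cite[Chapter 3]{Zh}. Hence $\|K_w-K_a\|_{A^1}\lesssim\beta(w,a)$, and
\begin{equation}\label{Y}
\|Y_a\|_{A^1}\lesssim\mu^\sharp(a).
\end{equation}
A map $Q$ with $\|Qe_j\|_{A^1}\lesssim u_j$ factors through $\Delta_u:\ell^p\to\ell^1$. So Theorem \ref{diag} gives
\begin{equation}\label{err}
\|Qe_j\|_{A^1}\lesssim u_j\text{ for all }j\quad\Longrightarrow\quad\pi_1(Q:\ell^p\to A^1)\lesssim\Gamma .
\end{equation}

\emph{The lower estimate.} Suppose that $T_\mu$ is $r$-summing. Choose $z_j\in D_j$ with $|\check\mu(z_j)|\ge\frac12\sup_{D_j}|\check\mu|$, and let $U$ be as in \eqref{U}. By \eqref{split},
$$
T_\mu Ue_j=\rho_j^\sigma\check\mu(z_j)K_{z_j}+\rho_j^\sigma Y_{z_j}.
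$$
By \eqref{Y}, \eqref{err} and Proposition \ref{nec}, the operator $e_j\mapsto\rho_j^\sigma\check\mu(z_j)K_{z_j}$ has $r$-summing norm $\lesssim\pi_r(T_\mu)+\Gamma\lesssim\pi_r(T_\mu)$. Composing it with a diagonal operator of norm at most $2$ gives $e_j\mapsto b_jK_{z_j}$. Proposition \ref{low} then yields $\Gamma+\En_p(b)\lesssim\pi_r(T_\mu)$.

\emph{The upper estimate.} Suppose that $\En_p(b)<\infty$. Since $\kappa'\ge p$ and $\sum_j\rho_j^N<\infty$, H\"older's inequality gives
$$
\int_{\B}\wt\mu\,dv_\alpha\lesssim\sum_ju_j\rho_j^{N/p}<\infty .
$$
For $f\in H^\infty$, the reproducing formula for the weight $v_{\alpha+N}$ reads
$$
f(w)=c\int_{\B}f(a)k_a(w)^2\,dv_\alpha(a),
$$
where $c$ depends only on $n$ and $\alpha$. As $\wt\mu$ is integrable, Fubini's theorem and \eqref{split} give, at each point of $\B$,
$$
T_\mu f=c\int_{\B}f(a)\big(\check\mu(a)K_a+Y_a\big)\,dv_\alpha(a).
$$
For fixed $z$, both $|\check\mu(a)K_a(z)|$ and $|Y_a(z)|$ are at most $C_z\wt\mu(a)$. So we may insert the expansion of Lemma \ref{loc} and rearrange. This gives
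$$
T_\mu f=c\sum_m\epsilon_m(G^m+Q^m)\Lambda_mf,
$$
where
\begin{align*}
G^me_j&=\rho_j^{-N/p}\int_{D_j}\psi_m(a)\check\mu(a)K_a\,dv_\alpha(a),\\
Q^me_j&=\rho_j^{-N/p}\int_{D_j}\psi_m(a)Y_a\,dv_\alpha(a).
\end{align*}
By \eqref{cell} and \eqref{Y}, $|G^me_j|\lesssim b_j|K_{a_j}|$ and $\|Q^me_j\|_{A^1}\lesssim u_j$, uniformly in $m$. Proposition \ref{up} and \eqref{err} now give
$$
\pi_r(T_\mu)\le\pi_1(T_\mu)\lesssim\En_p(b)+\Gamma .\qedhere
$$
\end{proof}

Taking $p=1$, so that $\sigma=0$ and $\kappa=2$, proves Theorem \ref{A1}.

\section{Further Remarks}\label{rem}

\subsection{The two conditions on $A^1$ are independent}

If $\mu$ is invariant under the unitary group, then $\check\mu=\mu(\B)\rho^N$. Taking constant weights in Lemma \ref{cap} shows that the vertices of level at most $l$ have capacity $\lesssim(l+1)2^{nl}$. So the second term in Theorem \ref{A1} is finite, and for such measures the criterion is just $\wt\mu\in L^2(d\lambda)$. The measure $\mu=v_\alpha$ satisfies the second condition but not the first.

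In the other direction, fix a unit vector $\zeta$ and let
$$
\mu=\sum_{l\ge2}t_l2^{-lN}\delta_{z_l},\qquad z_l=(1-2^{-l})\zeta,\qquad t_l=\frac1{l\sqrt{\log l}} .
$$
By Lemma \ref{sharp}, $\wt\mu\in L^2(d\lambda)$, so $T_\mu$ is $1$-summing on $A^p$ for $1<p\le2$. It is also compact on $A^1$, by \eqref{samp}, since $\|K_{z_l}\|_{A^1}\simeq l$ and $lt_l\to0$. However, all terms in the sum defining $\check\mu(z_l)$ are positive, so $\check\mu(z_l)\gtrsim t_l$. The capacity integral is therefore
$$
\gtrsim\sum_ll^2(t_l^2-t_{l+1}^2)=\infty .
$$
Thus $T_\mu$ is not $r$-summing on $A^1$ for any $r$.

\subsection{Cancellation cannot be avoided}

\begin{proposition}
There are finite measures $0\le\nu\le\mu$ such that $T_\mu$ is $1$-summing on $A^1$, while $T_\nu$ is not $r$-summing on $A^1$ for any $r$.
\end{proposition}

\begin{proof}
By Theorem \ref{A1} it suffices to consider $r=1$. Let $1/2<t<1$ and $a=(1-2^{-l})\zeta$ with $|\zeta|=1$, and let $\varphi_a$ be the involution exchanging $a$ and $0$. Let $\omega$ be the image of $\rho(a)^Nd\theta/2\pi$ under $\theta\mapsto\varphi_a(-te^{i\theta}\zeta)$.

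By the mean value property, $\omega$ and $\rho(a)^N\delta_a$ have the same transform $\check\omega$. The Toeplitz operator of the latter measure has rank one and norm $\lesssim l$ on $A^1$. Also $\|\wt\omega\|_{L^2(d\lambda)}\le C_t$ by Lemma \ref{sharp}. Applying Theorem \ref{A1} to both measures gives $\pi_1(T_\omega)\lesssim l$ once $l\ge C_t$.

Let $\omega'$ be the part of $\omega$ coming from $|\theta|<\eta(1-t)$, and let $w=\varphi_a(-t\zeta)$. Then $|w|\ge|a|$ and $\rho(w)\simeq(1-t)\rho(a)$. The measure $\omega'$ is carried by a Bergman ball of radius $O(\eta)$ about $w$. For a small fixed $\eta$ we have $\operatorname{Re}k_w^2\gtrsim\rho(w)^{-N}$ on that ball. Thus $|\check{\omega'}(w)|\gtrsim(1-t)^{1-N}$, and Theorem \ref{A1} gives
$$
\pi_1(T_{\omega'})\gtrsim l(1-t)^{1-N}.
$$
Since $N>1$, after rescaling we obtain measures $0\le\omega_m'\le\omega_m$ with $\pi_1(T_{\omega_m})=2^{-m}$ and $\pi_1(T_{\omega'_m})\ge m$.

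The measure $\mu=\sum_m\omega_m$ is finite, because $\omega_m(\B)=T_{\omega_m}1(0)$, and $T_\mu$ is $1$-summing. Suppose that $T_{h\mu}$ were $1$-summing for all $0\le h\le1$. By the closed graph theorem we would have $\pi_1(T_{h\mu})\le C\|h\|_{L^\infty(\mu)}$ for all $h\in L^\infty(\mu)$. This contradicts $\pi_1(T_{\omega_m'})\ge m$.
\end{proof}

\subsection{Strongly pseudoconvex domains}

Let $\Omega\subset\mathbb C^n$ be a bounded strongly pseudoconvex domain with $C^\infty$ boundary. Define $A^p(\Omega)$, $K$, $T_\mu$ and $\wt\mu$ with respect to Lebesgue measure, and put $d\lambda=K(z,z)\,dv(z)$.

\begin{theorem}\label{spc}
Let $\mu$ be a finite positive measure on $\Omega$, $1<p,q<\infty$ and $1\le r<\infty$. Then
$$
\pi_r\big(T_\mu:A^p(\Omega)\to A^q(\Omega)\big)\simeq\big\|K(z,z)^{\frac1p-\frac1q}\,\wt\mu(z)\big\|_{L^\kappa(d\lambda)} .
$$
\end{theorem}

\begin{proof}
Let $\rho$ now be the distance to the boundary, $N=n+1$, and $B(a,R)$ the Kobayashi ball. We use the following known facts.

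(1) $K(z,z)\simeq\rho(z)^{-N}$. For each fixed $R$ we have $v(B(a,R))\simeq\rho(a)^N$, $\rho\simeq\rho(a)$ on $B(a,R)$, and $|f(a)|^p\lesssim\rho(a)^{-N}\int_{B(a,R)}|f|^pdv$ for holomorphic $f$. For small $R$, $|K(z,w)|\gtrsim K(z,z)$ when $w\in B(z,2R)$. See \cite{AS}; away from the boundary, the last estimate follows by continuity.

(2) The Bergman projection is bounded on $L^p(\Omega)$ for $1<p<\infty$ \cite{PS}. Each $K_z$ is bounded, and $H^\infty(\Omega)$ is dense in $A^p(\Omega)$ \cite[Chapter VII]{Ra}.

(3) There is $s>0$ such that each $a\in\Omega$ admits an injective holomorphic map $\Phi_a:\Omega\to\B$ with $\Phi_a(a)=0$ and $\Phi_a(\Omega)\supset s\B$ \cite{DGZ}.

Fix $R$ as in (1), with $\tanh R<s/2$. Take a maximal $R$-separated set $\{a_j\}$ and a Borel partition of $\Omega$ with $B(a_j,R/2)\subset D_j\subset B(a_j,R)$. Then (1) gives \eqref{samp} and \eqref{sandwich}, and (2) gives Lemma \ref{syn}.

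Holomorphic maps decrease the Kobayashi distance. Hence $\Phi_{a_j}(D_j)\subset\frac s2\B$, while $\Phi_{a_j}^{-1}$ maps $\{|u|\le\frac{3s}4\}$ into a Kobayashi ball of fixed radius about $a_j$. So Lemma \ref{loc} holds, with $\varphi_j=\Phi_{a_j}$, $t=s/2$ and $t_1=3s/4$ in its proof.

For $p,q>1$, the proofs of Proposition \ref{nec} and Theorem \ref{main}(i) use only \eqref{samp}, \eqref{sandwich}, these two lemmas and Theorem \ref{diag}. They therefore apply unchanged.
\end{proof}

We have not proved an analogue of Theorem \ref{main}(ii) on $\Omega$. Our argument would require substitutes for the tree estimates and for the reproducing formula with kernel $k_a^2$.

\begin{thebibliography}{99}

\bibitem{AS} M. Abate and A. Saracco, Carleson measures and uniformly discrete sequences in strongly pseudoconvex domains, J. London Math. Soc. 83 (2011).

\bibitem{ARS} N. Arcozzi, R. Rochberg and E. Sawyer, Carleson measures and interpolating sequences for Besov spaces on complex balls, Mem. Amer. Math. Soc. 182 (2006).

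\bibitem{ARSW} N. Arcozzi, R. Rochberg, E. Sawyer and B. D. Wick, Potential theory on trees, graphs and Ahlfors regular metric spaces, arXiv:1010.4788.

\bibitem{COV} C. Cascante, J. M. Ortega and I. E. Verbitsky, On $L^p$--$L^q$ trace inequalities, J. London Math. Soc. 74 (2006).

\bibitem{DGZ} F. Deng, Q. Guan and L. Zhang, Properties of squeezing functions and global transformations of bounded domains, Trans. Amer. Math. Soc. 368 (2016).

\bibitem{DJT} J. Diestel, H. Jarchow and A. Tonge, Absolutely Summing Operators, Cambridge University Press, 1995.

\bibitem{DGHY} Y. Duan, K. Guo, J. Hong and F. Yan, Toeplitz and Hankel operators on Bergman spaces with doubling weights, arXiv:2609.23402.

\bibitem{FHWZ} Z. Fan, B. He, X. Wang and Z. Zeng, Absolute summability from diagonal operators to Carleson embeddings and Hankel operators, arXiv:2511.22165 (revised version).

\bibitem{Ga} D. J. H. Garling, Diagonal mappings between sequence spaces, Studia Math. 51 (1974).

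\bibitem{HJLL} B. He, J. Jreis, P. Lef\`evre and Z. Lou, Absolutely summing Carleson embeddings on Bergman spaces, Adv. Math. 439 (2024), 109495.

\bibitem{HW} Z. Hu and E. Wang, Absolutely summing Toeplitz operators on Bergman spaces in the unit ball of $\mathbb C^n$, arXiv preprint, December 2025.

\bibitem{LR} P. Lef\`evre and L. Rodr\'iguez-Piazza, Absolutely summing Carleson embeddings on Hardy spaces, Adv. Math. 340 (2018).

\bibitem{Lu} D. H. Luecking, Trace ideal criteria for Toeplitz operators, J. Funct. Anal. 73 (1987).

\bibitem{Mau} B. Maurey, Th\'eor\`emes de factorisation pour les op\'erateurs lin\'eaires \`a valeurs dans les espaces $L^p$, Ast\'erisque 11 (1974).

\bibitem{Maz} V. G. Maz'ya, Sobolev Spaces, Springer, 1985.

\bibitem{PS} D. H. Phong and E. M. Stein, Estimates for the Bergman and Szeg\H{o} projections on strongly pseudo-convex domains, Duke Math. J. 44 (1977).

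\bibitem{Ra} R. M. Range, Holomorphic Functions and Integral Representations in Several Complex Variables, Springer, 1986.

\bibitem{Ru} W. Rudin, Function Theory in the Unit Ball of $\mathbb C^n$, Springer, 1980.

\bibitem{SS} G. Sinnamon and V. D. Stepanov, The weighted Hardy inequality: new proofs and the case $p=1$, J. London Math. Soc. 54 (1996).

\bibitem{WZZ} Z. Wu, R. Zhao and N. Zorboska, Toeplitz operators on Bloch-type spaces, Proc. Amer. Math. Soc. 134 (2006).

\bibitem{Zh} K. Zhu, Spaces of Holomorphic Functions in the Unit Ball, Springer, 2005.

\end{thebibliography}

\end{document}
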